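\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fe}{\mathfrak e}
\newcommand{\nil}{\mathfrak{nil}}
\newcommand{\X}{\mathfrak X}
\newcommand{\OO}{\mathbb O}
\newcommand{\eps}{\epsilon}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\Hom}{Hom}

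\begin{document}

\title{On the Steinberg maps for types AIII, CI and DIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X=G/P\times K/Q$ be a double flag variety of a symmetric pair $(G,K)$, with finitely many $K$-orbits. Fresse and Nishiyama attached to $\X$ a symmetrized and an exotic Steinberg map, the second one under a nilpotency assumption. They computed both maps in type AIII, when $G/P$ is a Grassmannian and $Q$ is a Borel subgroup.

We show that the nilpotency assumption always holds, as they conjectured. Our main result computes both maps for the Grassmannians of type AIII and the Lagrangian Grassmannians of types CI and DIII, for every parabolic subgroup $Q$. It also yields the fibers of the exotic map. We deduce that the Steinberg maps commute with the embedding of type CI into type AIII, and that this fails for type DIII.
\end{abstract}

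\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Three families of double flag varieties}\label{S1.1}
Let $V=V^+\oplus V^-$ be a complex vector space, with $\dim V^+=p$ and $\dim V^-=q$. We study the diagonal action of $K$ on
\begin{equation}\label{eq:X}
\X=\mathcal G\times K/Q,
\end{equation}
where $Q$ is any parabolic subgroup of $K$, and $(G,K,\mathcal G)$ is one of the following.
\begin{itemize}
\item Type AIII: $G=\GL(V)$, $K=\GL(V^+)\times\GL(V^-)$, and $\mathcal G$ is the variety of $r$-dimensional subspaces of $V$. We put $\eps=1$.
\item Types CI ($\eps=1$) and DIII ($\eps=-1$): $V$ has a nondegenerate form with $(v,v')=-\eps(v',v)$, for which $V^\pm$ are Lagrangian. Here $p=q=n$, the group $G$ is $\mathrm{Sp}(V)$, resp.\ $\mathrm{SO}(V)$, $K\cong\GL(V^+)$, and $\mathcal G$ is the variety of Lagrangian subspaces of $V$.
\end{itemize}
Thus $\X$ is a double flag variety $G/P\times K/Q$. In type DIII it is a disjoint union of two of them, which we treat together.

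Steinberg theory for double flag varieties was developed by Fresse and Nishiyama \cite{FN1,FN2}. The main theorem of \cite{FN4} calculates the two Steinberg maps for type AIII when $Q$ is a Borel subgroup $B_K$, and the same paper describes the fibers of the symmetrized map. In \cite{FN3}, the orbits of type CI are classified by embedding them into those of type AIII. The survey \cite{FN5} leaves two points as conjectures: that the exotic map exists whenever there are finitely many orbits, and that the Steinberg maps commute with orbit embedding.

We obtain the following results.
\begin{itemize}
\item The exotic map exists for every double flag variety with finitely many orbits, for every symmetric pair (Theorem \ref{T:nil}).
\item Our main result (Theorem \ref{T:main}) calculates both maps for all the varieties (\ref{eq:X}). It contains \cite[Theorem 2.5]{FN4} as the case (AIII, $Q=B_K$).
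\item The conjectured commutation holds for type CI (Corollary \ref{C:CI}). Its analogue for type DIII is false (Example \ref{E:main}).
\item We determine the fibers of the exotic map in the three types (Theorem \ref{T:fib}). To our knowledge this is new even in the setting of \cite{FN4}.
\end{itemize}
For double flag varieties other than (\ref{eq:X}), we prove that the maps exist but do not calculate them.

\subsection{The conormal variety and the two maps}\label{S1.2}
Let $G$ be a connected complex reductive group, $K$ a connected symmetric subgroup, and $\fg=\fk\oplus\fs$ the Cartan decomposition. Write $x=x_\fk+x_\fs$ accordingly. Suppose that $\X=G/P\times K/Q$ has finitely many $K$-orbits. Viewing its points as pairs of parabolic subalgebras, the union of the conormal bundles $T^*_\OO\X$ of the orbits is
\[
\mathcal Y=\{(\mathfrak p',\mathfrak q',x)\in\X\times\fg:\ x\in\nil(\mathfrak p'),\ x_\fk\in\nil(\mathfrak q')\},
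\]
where $\nil$ denotes the nilradical; see \cite[\S3]{FN2}.

The element $x_\fk$ is nilpotent, so its $K$-orbit is constant on a dense open subset of $T^*_\OO\X$. This orbit is denoted by $\Phi_\fk(\OO)$, and $\Phi_\fk$ is the \emph{symmetrized Steinberg map}. If $x_\fs$ is nilpotent at every point of $\mathcal Y$, one defines the \emph{exotic Steinberg map} $\Phi_\fs$ in the same way. This condition is the \emph{nil-projection assumption} of \cite{FN5}. It was known in several cases, in particular when $P$ has abelian unipotent radical \cite{FN1,FN5}.

\section{Main results}

\subsection{Combinatorial notation on matrices and tableaux}\label{S2.1}
For a partition $\lambda$, put $\lambda_{>m}=\sum_{c>m}\lambda_c$ and $\lambda_{\ge m}=\sum_{c\ge m}\lambda_c$. We write $\nu\prec\lambda$ if $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$. The \emph{shape} of a nilpotent endomorphism $y$ is the partition $\lambda$ such that
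\[
\rk y^m=\lambda_{>m}\qquad(m\ge0).
\]
Note that this is the \emph{transpose} of the Jordan type. For an integer $d$, the symbols $\lfloor d\rfloor_\eps$ and $\lceil d\rceil_\eps$ both mean $d$ if $\eps=1$. If $\eps=-1$, they mean $d$ rounded down, resp.\ up, to an even integer.

Tableaux are semistandard, and $*$ is their associative product, defined by row insertion or jeu de taquin. We use the following form of the Pieri rule \cite{Fulton}.
\begin{itemize}
\item[(P)] If $w$ is a one-row tableau, then $\sh S\prec\sh(S*w)$. If $\nu\prec\sh T$, then $T=S*w$ for a unique tableau $S$ of shape $\nu$ and a unique row $w$. The same holds for products $w*S$.
\end{itemize}

\medskip\noindent\textbf{The tableau of a matrix.}
Let $B$ be a matrix of nonnegative integers, with rows and columns indexed by intervals of $\mathbb Z$. The \emph{word} of column $j$ is the one-row tableau containing $B_{ij}$ letters $i$, for each $i$. Let $\RS(B)$ be the product of these words from left to right, and let $\sh B$ be its shape. The map $B\mapsto(\RS(B),\RS({}^tB))$ is the Robinson--Schensted--Knuth bijection onto pairs of tableaux of equal shape. The partition $\sh B$ is invariant under transposition and under a half-turn of $B$ \cite{Fulton}.

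Let $\alpha,\beta,\nu$ be the shapes of the matrices obtained from $B$ by deleting the last row, the last column, and both. Let $d$ be the entry common to this row and this column. Fomin's local rule \cite{Fomin} gives $\rho=\sh B$:
\begin{equation}\label{eq:Fomin}
\rho_1=\max(\alpha_1,\beta_1)+d,\qquad
\rho_{c+1}=\max(\alpha_{c+1},\beta_{c+1})+\min(\alpha_c,\beta_c)-\nu_c .
\end{equation}

\medskip\noindent\textbf{The tableau of an $\eps$-symmetric matrix.}
We call $B$ \emph{$\eps$-symmetric} if $B={}^tB$ and, when $\eps=-1$, its diagonal entries are even. Define $\RS^\eps(B)$ by induction, starting from the empty tableau. Let $t$ be the last index. Let $B'$ be $B$ without row and column $t$, and let $w$ be the word of column $t$ without its letters $t$. Put
\[
\nu=\sh\RS^\eps(B'),\qquad\alpha=\sh(\RS^\eps(B')*w).
\]
Then $\RS^\eps(B)$ is obtained from $\RS^\eps(B')*w$ by adding letters $t$ so as to reach the shape $\rho$ given by
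\begin{equation}\label{eq:diag}
\rho_1=\lceil\alpha_1\rceil_\eps+B_{tt},\qquad
\rho_{c+1}=\lceil\alpha_{c+1}\rceil_\eps+\lfloor\alpha_c\rfloor_\eps-\nu_c .
\end{equation}
Diagonal rules of this kind are known from bijective proofs of the Littlewood identities \cite{Betea,SA}.

\begin{lemma}\label{L:bij}
The map $\RS^\eps$ is a bijection from $\eps$-symmetric matrices onto all tableaux if $\eps=1$, and onto tableaux with rows of even length if $\eps=-1$. The weight of $\RS^\eps(B)$ is the sequence of row sums of $B$. If $\eps=1$, then $\RS^\eps(B)=\RS(B)$.
\end{lemma}

\begin{proof}
Fix $\alpha$. In (\ref{eq:diag}), the map $\nu_c\mapsto\rho_{c+1}$ reverses the set of integers (resp.\ even integers) of the interval $[\alpha_{c+1},\alpha_c]$. So $(\nu,B_{tt})\mapsto\rho$ is a bijection between pairs with $\nu\prec\alpha$, $B_{tt}\ge0$, and partitions $\rho\succ\alpha$, all these data being even if $\eps=-1$. Moreover $|\rho|-|\alpha|=|\alpha|-|\nu|+B_{tt}$. The first two claims follow by induction and (P). The last one follows from (\ref{eq:Fomin}) with $\alpha=\beta$.
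\end{proof}

\subsection{Existence of the exotic map and orbit decomposition}\label{S2.2}
Our first theorem holds in the generality of Section \ref{S1.2}.

\begin{theorem}\label{T:nil}
Assume that $G/P\times K/Q$ has finitely many $K$-orbits, and let $(\mathfrak p',\mathfrak q',x)\in\mathcal Y$. Then every homogeneous $K$-invariant polynomial on $\fg$ of positive degree vanishes at $x$. In particular, $x_\fs$ is nilpotent.
\end{theorem}

We now return to (\ref{eq:X}). In type AIII, a point of $K/Q$ is a pair of flags
\[
0=F_0\subset\dots\subset F_k=V^+,\qquad V^-=F^0\supset\dots\supset F^l=0,
\]
with given dimensions $a_i=\dim F_i/F_{i-1}$ and $b_j=\dim F^{j-1}/F^j$. In types CI and DIII we use the same notation, with $l=k$, $\mathbf b=\mathbf a$ and $F^j=F_j^\perp\cap V^-$.

Let $\mathcal M$ be the set of matrices $A=(A_{ij})$ of nonnegative integers, with $0\le i\le k+1$ and $0\le j\le l+1$, such that:
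\begin{itemize}
\item the four corner entries are zero;
\item row $i$ has sum $a_i$ for $1\le i\le k$, and column $j$ has sum $b_j$ for $1\le j\le l$;
\item $\sum_{i\le k,\,j\ge1}A_{ij}=r$ in type AIII, and $A$ is $\eps$-symmetric in types CI and DIII.
\end{itemize}

To any matrix $B$ we attach a bigraded space $E(B)=\bigoplus E_{ij}$ with $\dim E_{ij}=B_{ij}$. For sets of indices $I,J$, we put $E_{I,J}=\bigoplus_{i\in I,j\in J}E_{ij}$, and $\bullet$ stands for all indices. If $B$ is $\eps$-symmetric, we equip $E(B)$ with a nondegenerate form satisfying $\langle e,e'\rangle=\eps\langle e',e\rangle$, for which $E_{ij}$ is orthogonal to every summand except $E_{ji}$. This form is unique up to graded isomorphism.

For $A\in\mathcal M$ and $E=E(A)$, identify $V^+$ with $E_{[1,k],\bullet}$ and $V^-$ with $E_{\bullet,[1,l]}$, so that $V$ is their external direct sum. Let $\pi_\pm:E\to V^\pm$ be the projections. We denote by $\OO_A$ the $K$-orbit of the point
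\begin{equation}\label{eq:model}
\begin{gathered}
W=\{(\pi_+e,\pi_-e):e\in E_{[0,k],[1,l+1]}\},\\
F_i=E_{[1,i],\bullet},\qquad F^j=E_{\bullet,[j+1,l]}.
\end{gathered}
\end{equation}
In types CI and DIII, the identification is chosen so that
\begin{equation}\label{eq:form}
(v,v')=\langle v^+,v'^-\rangle-\langle v^-,v'^+\rangle .
\end{equation}

\begin{proposition}\label{P:orb}
The map $A\mapsto\OO_A$ is a bijection from $\mathcal M$ onto $\X/K$.
\end{proposition}

For $Q=B_K$, this reformulates the classifications in \cite{FN4} (type AIII) and \cite{FN3} (type CI). Theorem \ref{T:nil} and Proposition \ref{P:orb} are proved in Section \ref{S3}.

\subsection{Formulas for the symmetrized and exotic Steinberg maps}\label{S2.3}
In the three types, a nilpotent $K$-orbit in $\fk$ is determined by the shapes of its elements on $V^+$ and $V^-$. The orbit of a nilpotent element $z\in\fs$ is determined by its signed Young diagram $\Lambda$ \cite[Chapter 9]{CM}, that is, by the numbers
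\[
r^\pm_m(\Lambda):=\rk(z^m|_{V^\pm})=\#\{\text{signs $\pm$ of $\Lambda$ beyond column $m$}\}.
\]

Let $A\in\mathcal M$, and let $A^\circ$ be its submatrix indexed by $[1,k]\times[1,l]$. Put
\[
(S_1,S_2)=\begin{cases}
(\RS(A^\circ),\RS({}^tA^\circ))&\text{in type AIII,}\\
(\RS^\eps(A^\circ),\RS^\eps(A^\circ))&\text{in types CI and DIII.}
\end{cases}
\]
Let $w_1^+,w_1^-$ be the words of the first and last columns of $A$, and let $w_2^+,w_2^-$ be those of ${}^tA$. We define two tableaux $T_i=w_i^+*S_i*w_i^-$, the partition $\nu=\sh S_1=\sh S_2$, and
\begin{align*}
\lambda&=\sh T_1,&\lambda^+&=\sh(w_1^+*S_1),&\lambda^-&=\sh(S_1*w_1^-),\\
\mu&=\sh T_2,&\mu^+&=\sh(w_2^+*S_2),&\mu^-&=\sh(S_2*w_2^-).
\end{align*}

\begin{theorem}\label{T:main}
Let $\X$ be any of the varieties \textup{(\ref{eq:X})}, and let $A\in\mathcal M$.
\begin{enumerate}
\item The elements of $\Phi_\fk(\OO_A)$ have shape $\lambda$ on $V^+$ and shape $\mu$ on $V^-$.
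\item The signed Young diagram $\Lambda$ of $\Phi_\fs(\OO_A)$ is given by
\begin{align}
&r_m^+(\Lambda)=\lambda_{>m},\qquad r_m^-(\Lambda)=\mu_{>m}&&(m\text{ even}),\label{eq:even}\\
&r_m^\pm(\Lambda)=\big\lfloor\lambda^\pm_{>m}+\mu^\pm_{>m}+\min(\lambda^\pm_m,\mu^\pm_m)-\nu_{\ge m}\big\rfloor_\eps&&(m\text{ odd}).\label{eq:odd}
\end{align}
\end{enumerate}
\end{theorem}

The proof occupies Section \ref{S4}.

A variety of type CI or DIII is contained in the variety of type AIII with $p=q=r=n$ and $\mathbf b=\mathbf a$. This inclusion sends $\OO_A$ into the orbit with the same matrix $A$. Theorem \ref{T:main} and the last assertion of Lemma \ref{L:bij} therefore give:

\begin{corollary}\label{C:CI}
Let $\OO$ be an orbit of type CI, and let $\widetilde\OO$ be the orbit of type AIII containing it. Then
\[
\Phi_\fk(\OO)=\Phi_\fk(\widetilde\OO)\cap\mathfrak{sp}(V),\qquad
\Phi_\fs(\OO)=\Phi_\fs(\widetilde\OO)\cap\mathfrak{sp}(V).
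\]
\end{corollary}

\begin{example}\label{E:main}
We take $Q=B_K$, and write tableaux row by row.

(a) In type AIII with $(p,q,r)=(5,3,4)$, let $A$ have its $1$'s at $(1,0)$, $(3,0)$, $(2,1)$, $(4,3)$, $(5,4)$, $(0,2)$. This is the orbit of \cite[Example 2.1]{FN4}. We find $T_1=13*24*5=1245/3$ and $T_2=2*13=13/2$, with
\[
\nu=(2),\quad\lambda^+=(3,1),\quad\mu^+=(2,1),\quad\lambda^-=(3),\quad\mu^-=(2).
\]
Thus $r_1^+=2$ and $r_1^-=0$. The rows of $\Lambda$ are ${-}{+},{-}{+},+,+,+,-$, as in \cite{FN4}.

(b) Let $n=2$, and let $A$ have its $1$'s at $(1,2)$, $(2,1)$. Then $\lambda=(1,1)$ in types CI and AIII, but $\lambda=(2)$ in type DIII.

(c) Let $n=3$, and let $A$ have its $1$'s at $(1,3)$, $(3,1)$, $(2,4)$, $(4,2)$. Then $\lambda=\lambda^-=(2,1)$ in all types. In types CI and AIII we have $\nu=\lambda^+=(1,1)$, and the rows of $\Lambda$ are ${+}{-},{+}{-},{-}{+}$. In type DIII we have $\nu=\lambda^+=(2)$, and the rows are ${+}{-},{+}{-},+,-$.

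By (b) and (c), neither equality of Corollary \ref{C:CI} extends to type DIII.
\end{example}

\begin{remark}
In type AIII with $Q=B_K$, the graph used in \cite{FN4} is read from $A$ after reversing the numbering of the negative vertices. The edges are the $1$'s of $A^\circ$. The marked vertices correspond to row $0$ and column $l+1$, and the free vertices to row $k+1$ and column $0$. In \cite{FN4}, the odd columns of $\Lambda$ come from two further runs of the Robinson--Schensted algorithm, for which (\ref{eq:odd}) is a closed substitute.

In types CI and DIII, suppose that $Q=B_K$ and that $A$ vanishes outside $A^\circ$. Then part (1) concerns the orbits of $\mathrm O_n$ or $\mathrm{Sp}_n$ on the flag variety of $\GL_n$, for which an algorithm is due to Trapa \cite{Trapa}.
\end{remark}

\subsection{Fibers of the two maps}\label{S2.4}
Let $\mathcal T$ be the set of 5-tuples $(T_1,T_2;\lambda^+,\mu^+;\nu)$ such that:
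\begin{itemize}
\item $T_1,T_2$ are tableaux of weights $\mathbf a,\mathbf b$, whose shapes $\lambda,\mu$ satisfy $\nu\prec\lambda^+\prec\lambda$ and $\nu\prec\mu^+\prec\mu$;
\item in type AIII, $|\mu^+|-|\lambda^+|=r-p$;
\item in types CI and DIII, $T_1=T_2$ and $\lambda^+=\mu^+$;
\item in type DIII, the parts of $\nu$ are even.
\end{itemize}
With the convention $\nu_0=\infty$, such a tuple determines two more partitions:
\begin{equation}\label{eq:toggle}
\begin{aligned}
\lambda^-_c&=\max(\nu_c,\lambda_{c+1})+\min(\nu_{c-1},\lambda_c)-\lambda^+_c,\\
\mu^-_c&=\max(\nu_c,\mu_{c+1})+\min(\nu_{c-1},\mu_c)-\mu^+_c.
\end{aligned}
\end{equation}

\begin{theorem}\label{T:fib}
\begin{enumerate}
\item The construction of Section \ref{S2.3} is a bijection $\mathcal M\to\mathcal T$.
\item The partitions $\lambda^-,\mu^-$ of Section \ref{S2.3} are given by \textup{(\ref{eq:toggle})}.
\item Consequently, a fiber of $\Phi_\fk$ corresponds to the tuples with given $(\lambda,\mu)$, and the fiber $\Phi_\fs^{-1}(\Lambda)$ corresponds to the tuples which satisfy \textup{(\ref{eq:even})} and \textup{(\ref{eq:odd})}, with $\lambda^-,\mu^-$ as in \textup{(\ref{eq:toggle})}.
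\end{enumerate}
\end{theorem}

In particular, $\Phi_\fs$ depends only on the five partitions $(\lambda,\mu,\lambda^+,\mu^+,\nu)$. Hence $\#\Phi_\fs^{-1}(\Lambda)$ is the sum, over the solutions of these equations, of the products of Kostka numbers $K_{\lambda\mathbf a}K_{\mu\mathbf b}$ in type AIII, and of the numbers $K_{\lambda\mathbf a}$ in the other types. Part (1) and its proof follow the pattern of \cite[Theorem 2.9]{FN4}.

\begin{proof}
(1) Applying (P) twice shows that $(w_1^+,S_1,w_1^-)\mapsto(T_1,\lambda^+,\nu)$ is a bijection onto the triples with $\nu\prec\lambda^+\prec\sh T_1$. The same holds for $T_2$. The four words encode the border of $A$. The pair $(S_1,S_2)$ encodes $A^\circ$, by the Robinson--Schensted--Knuth bijection or by Lemma \ref{L:bij}. The row and column sums of $A$ become the weights of $T_1,T_2$. Finally, $\sum_{i\le k,\,j\ge1}A_{ij}=|\mu^+|+p-|\lambda^+|$.

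(2) Let $B$ be the submatrix of $A$ formed by rows $1,\dots,k$. Renumber its columns $1,\dots,h$, and put $R=\RS({}^tB)$. View $R$ as the chain of the shapes filled by its entries $\le j$, for $0\le j\le h$. The last two terms of this chain are $\lambda^+$ and $\lambda$.

Let $\partial R$ be the promotion of $R$: remove the $1$'s, rectify, subtract $1$ from all entries, and fill the vacated boxes with $h$. Restriction to an interval of letters respects Knuth equivalence. Hence, for $j<h$, the $j$th shape of $\partial R$ is the shape of the matrix formed by columns $2,\dots,j+1$ of $B$. So the chain of $\partial R$ ends with $\nu,\lambda^-,\lambda$.

By \cite{Gansner1}, $\partial R=t_{h-1}\cdots t_1R$, where $t_j$ is the Bender--Knuth involution. This involution changes only the $j$th term of the chain. It reflects each part of that term within the interval allowed by the two neighboring terms. The chain of $t_{h-2}\cdots t_1R$ thus ends with $\nu,\lambda^+,\lambda$, and applying $t_{h-1}$ gives the formula for $\lambda^-$.

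This argument uses only that $S_1$ is the product of the words of the inner columns of $B$. In type DIII we first replace these columns by columns whose words are the rows of $S_1$, from bottom to top. The proof for $\mu^-$ is the same.

(3) This follows from (1), (2) and Theorem \ref{T:main}.
\end{proof}

In type CI the result can be drawn directly.

\begin{corollary}
In type CI, consider a column of $\lambda$ of height $h$, containing $e$ boxes of $\lambda^+/\nu$ and $e'$ boxes of $\lambda/\lambda^+$, so that $e,e'\in\{0,1\}$. Attach to it:
\begin{itemize}
\item if $e=e'$, two rows of length $h$ with opposite signs;
\item if $e\ne e'$, two rows of lengths $2\lceil h/2\rceil$ and $2\lfloor h/2\rfloor$, which end with $+$ if $e=1$ and with $-$ if $e'=1$.
\end{itemize}
Then $\Lambda$ is the union of these pairs of rows. If $Q=B_K$, the image of $\Phi_\fs$ consists of all signed Young diagrams of size $2n$ which are unions of such pairs.
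\end{corollary}

\begin{proof}
The columns of $\nu$ and $\lambda^+$ have heights $h-e-e'$ and $h-e'$. Since (\ref{eq:toggle}) is a Bender--Knuth involution, those of $\lambda^-$ have heights $h-e$, up to order. So a column contributes $\max(h-m,0)$ to (\ref{eq:even}), and $\max(h\pm(e-e')-m,0)$ to (\ref{eq:odd}). These are the numbers of signs $\pm$ beyond column $m$ in the two attached rows.

Conversely, given a union of such pairs, take the corresponding columns, with $(e,e')\ne(1,1)$. Order them by decreasing height, and order columns of equal height as $(0,0)$, $(1,0)$, $(0,1)$. This defines a chain $\nu\prec\lambda^+\prec\lambda$, which occurs in $\mathcal T$ when $Q=B_K$.
\end{proof}

\section{On the orbits of $\X$ and their conormal bundles}\label{S3}

\subsection{Nilpotency -- proof of Theorem \ref{T:nil}}
The idea comes from a known fact: the associated variety of a finitely generated $(\fg,\fk)$-module with finite multiplicities lies in the null cone of $K$; see \cite{Petukhov}. We apply the same reasoning to a $\mathcal D$-module attached to each orbit.

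Let $\mathcal D$ be the sheaf of algebraic differential operators on $\X=G/P\times K/Q$, which is a flag variety of $G\times K$. We use three standard facts \cite{BB,HTT}.
\begin{itemize}
\item[(a)] A nonzero quasi-coherent $\mathcal D$-module has a nonzero global section. (This is the Beilinson--Bernstein theorem for complete flag varieties. Pulling back from a partial flag variety does not change global sections.)
\item[(b)] The minimal extension $\mathcal L$ of the trivial connection on a $K$-orbit $\OO$ is a simple, holonomic, $K$-equivariant $\mathcal D$-module. Its characteristic variety contains $T^*_\OO\X$.
\item[(c)] The space of homomorphisms between two holonomic $\mathcal D$-modules is finite dimensional.
\end{itemize}

Fix $\OO$ and $\mathcal L$ as in (b). The Lie algebra $\fk$ acts on $\Gamma(\X,\mathcal L)$ through the vector fields of the diagonal action. By equivariance this action is locally finite. By (a), there is a nonzero finite-dimensional $\fk$-submodule $M\subset\Gamma(\X,\mathcal L)$.

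Give $\mathcal D\otimes_{U(\fk)}M$ the good filtration generated by $M$ in degree $0$. The symbols of the vector fields from $\fk$ annihilate the associated graded module. Hence the characteristic variety lies in $\mathcal Y$. Since there are finitely many orbits, $\dim\mathcal Y=\dim\X$, so this module is holonomic. By (c), the space
\[
\Hom_\fk(M,\Gamma(\X,\mathcal L))=\Hom_{\mathcal D}(\mathcal D\otimes_{U(\fk)}M,\mathcal L)
\]
is finite dimensional.

Let $f\in\mathbb C[\fg]^K\cong S(\fg)^K$ be homogeneous of degree $d>0$. Its symmetrization in $U(\fg)^K$ acts along the factor $G/P$, as a differential operator $u$ of order at most $d$. This operator commutes with $\fk$, and its symbol of order $d$ is $\pm f(x)$. It acts by composition on the finite-dimensional space above. So some monic polynomial $\chi(u)$ annihilates this space, and in particular $\chi(u)M=0$.

As $\mathcal L$ is simple, it is generated by any nonzero element of $M$. It is therefore a quotient of $\mathcal D/\mathcal D\chi(u)$. Thus $f(x)^{\deg\chi}$ vanishes on the characteristic variety of $\mathcal L$, hence on $T^*_\OO\X$. This proves the first assertion.

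Finally, take $f(x)=f_0(x_\fs)$, where $f_0$ runs over the homogeneous $G$-invariant polynomials of positive degree. All $f_0$ vanish at $x_\fs$, so $x_\fs$ is nilpotent.\qed

\subsection{Parametrization -- proof of Proposition \ref{P:orb}}
Given $W\subset V$, put $W^\pm=W\cap V^\pm$, and let $\widetilde W^\pm$ be the projection of $W$ to $V^\pm$. The subspace $W$ is equivalent to the data of these four subspaces and an isomorphism $\widetilde W^+/W^+\cong\widetilde W^-/W^-$. Call this common quotient $N$.

In type AIII, the flags $(F_i)$ and $(F^j)$ induce two flags on $N$, which have a common splitting $N=\bigoplus N_{ij}$. Lift $N_{ij}$ into $F_i\cap\widetilde W^+$ and into $F^{j-1}\cap\widetilde W^-$. Next, split the flags induced on
\[
W^+,\qquad V^+/\widetilde W^+,\qquad W^-,\qquad V^-/\widetilde W^-.
\]
Lift the summands of the two quotients into the corresponding $F_i$ and $F^{j-1}$. Call the resulting spaces $E_{i,l+1}$, $E_{i0}$, $E_{0j}$ and $E_{k+1,j}$, respectively. This puts the given point in the form (\ref{eq:model}). The entries of $A$ are dimensions of graded pieces of canonical filtrations, so $A$ is unique.

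In types CI and DIII, $W$ is Lagrangian if and only if $W^-$ and $\widetilde W^-$ are the annihilators of $\widetilde W^+$ and $W^+$, and the form on $N$ induced by $(v,v')\mapsto(v^+,v'^-)$, $v,v'\in W$, is $\eps$-symmetric. So $W$ is equivalent to a pair $W^+\subset\widetilde W^+$ together with a nondegenerate $\eps$-symmetric form on $N$. The subspace (\ref{eq:model}) satisfies these conditions, with $N=E(A^\circ)$ and the form $\langle\,,\rangle$.

An invertible symmetric or alternating matrix is congruent to a monomial matrix by a triangular change of basis (Gaussian elimination; cf.\ \cite[\S10]{RSp}). Hence $N$, with its form and the flag induced by $(F_i)$, is isomorphic to $E(A^\circ)$ for an $\eps$-symmetric matrix $A^\circ$. Lifting inside $V^+$ as before gives the form (\ref{eq:model}). Uniqueness follows from type AIII.\qed

\section{Calculation of the two Steinberg maps}\label{S4}

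\subsection{The conormal space}
For a matrix $B$ and $E=E(B)$, put
\[
\fn(B)=\Big\{y\in\operatorname{End}E:\ y(E_{ij})\subset\bigoplus_{i'<i,\ j'>j}E_{i'j'}\ \text{ for all }i,j\Big\}.
\]
If $B$ is $\eps$-symmetric, let $\fn^\eps(B)$ be the subspace of elements that are self-adjoint for $\langle\,,\rangle$.

For a rectangle $R=I\times J$, where $I,J$ are intervals, let $B_R$ be the corresponding submatrix. Let $y_R\in\fn(B_R)$ be the diagonal block of $y$ on $E_{I,J}$. Since $y$ moves both indices monotonically, we have $(y_R)^m=(y^m)_R$.

Let $A\in\mathcal M$ and $E=E(A)$. Let $\iota_\pm:V^\pm\to E$ be the inclusions, and put
\[
\pi=(\pi_+,\pi_-):E\to V,\qquad\iota:V\to E,\quad\iota(v)=\iota_+v^+-\iota_-v^- .
\]
The next lemma realizes the whole conormal space inside $\operatorname{End}E$. The device of completing a partial permutation is used in related ways in \cite{FN2,FN4,Singh}.

\begin{lemma}\label{L:con}
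The map $y\mapsto x=\pi y\iota$ identifies the fiber of $\mathcal Y$ over the point \textup{(\ref{eq:model})} with $\fn(A)$ in type AIII, and with $\fn^\eps(A)$ in types CI and DIII.
\end{lemma}

\begin{proof}
Put $E'=E_{[0,k],[1,l+1]}$ and $E''=E_{[1,k+1],[0,l]}$. The corners of $A$ vanish, so $\pi$ restricts to an isomorphism $E'\to W$. Also, $\iota$ followed by the projection to $E''$ is surjective with kernel $W$. Thus $y\mapsto\pi y\iota$ is an isomorphism
\[
\Hom(E'',E')\longrightarrow\{x\in\operatorname{End}V:\im x\subset W\subset\ker x\}.
\]

The diagonal blocks of $x$ are $\pi_+y\iota_+$ and $-\pi_-y\iota_-$. A block $E_{ij}\to E_{i'j'}$ of $y\in\Hom(E'',E')$ has $i\ge1$ and $i'\le k$. If $i'\ge i$, it is therefore a block of $\pi_+y\iota_+$. So $\pi_+y\iota_+$ maps each $F_i$ into $F_{i-1}$ if and only if all blocks with $i'\ge i$ vanish. Likewise, the condition on $(F^j)$ says that all blocks with $j'\le j$ vanish. This settles type AIII.

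In the other types, (\ref{eq:form}) gives $(\pi e,v)=-\langle e,\iota v\rangle$. Hence
\[
(xv,v')+(v,xv')=-\langle y\iota v,\iota v'\rangle+\langle\iota v,y\iota v'\rangle .
\]
Since $\iota$ is surjective, $x$ lies in $\fg$ exactly when $y$ is self-adjoint.
\end{proof}

Consider the four rectangles
\begin{align*}
R_1&=[1,k]\times[0,l+1],&R^+&=[0,k]\times[0,l],\\
R_2&=[0,k+1]\times[1,l],&R^-&=[1,k+1]\times[1,l+1].
\end{align*}

\begin{lemma}\label{L:rk}
Let $x=\pi y\iota$ with $y\in\fn(A)$. Then $x_\fk|_{V^+}=y_{R_1}$ and $x_\fk|_{V^-}=-y_{R_2}$. Moreover,
\[
\rk(x_\fs^m|_{V^\pm})=\begin{cases}\rk(x_\fk^m|_{V^\pm})&\text{if $m$ is even,}\\ \rk\,(y_{R^\pm})^m&\text{if $m$ is odd.}\end{cases}
\]
\end{lemma}

\begin{proof}
The first assertion is clear. The map $y$ vanishes on row $0$ and column $l+1$, and its image has no component in row $k+1$ or column $0$. Hence $y\iota_\pm\pi_\pm y=y^2$. It follows that, up to sign, $x_\fk^m|_{V^\pm}$ equals $\pi_\pm y^m\iota_\pm$. Up to sign, $x_\fs^m|_{V^\pm}$ equals the same map if $m$ is even, and $\pi_\mp y^m\iota_\pm$ if $m$ is odd.

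After deleting zero rows and columns, both $\pi_-y^m\iota_+$ and $(y^m)_{R^+}$ reduce to the block of $y^m$ from $E_{[1,k],[0,l]}$ to $E_{[0,k],[1,l]}$. In the same way, $\pi_+y^m\iota_-$ and $(y^m)_{R^-}$ both reduce to the block from $E_{[1,k+1],[1,l]}$ to $E_{[1,k],[1,l+1]}$.
\end{proof}

\subsection{A review of the classical theory, and a density lemma}\label{S4.2}
Let $F=(F_i)$ be an increasing flag of a space $E$, and let $y$ satisfy $yF_i\subset F_{i-1}$ for all $i$. We denote by $\Tab(y,F)$ the tableau whose entries $\le i$ fill the shape of $y|_{F_i}$. We need two known results.
\begin{itemize}
\item[(S)] For fixed $y$, the set of flags $F$ with a given tableau $\Tab(y,F)$ is irreducible (Spaltenstein \cite{Spaltenstein}; see also \cite{Rosso}).
\item[(G)] A general element of $\fn(B)$ has shape $\sh B$.
\end{itemize}
For permutation matrices, (G) is due to Steinberg \cite{Steinberg}. In general it follows from Gansner's theorem \cite{Gansner2}: for a general matrix $y$ supported on the strict relations of a finite poset, $\dim\ker y^m$ is the largest size of a union of $m$ antichains. For $\fn(B)$, antichains are the sequences that increase weakly in both indices. By Greene's theorem \cite{Greene}, this largest size is the sum of the first $m$ parts of $\sh B$.

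On $E=E(B)$, let $F^B$ be the flag $(E_{\le i,\bullet})_i$. Let $P_E\subset\GL(E)$ be its stabilizer, and $\fu(E)$ the nilradical of the Lie algebra of $P_E$. Write $\Tab(y)=\Tab(y,F^B)$. Applying (G) to the submatrices formed by initial rows gives
\begin{equation}\label{eq:gen}
\Tab(y)=\RS(B)\quad\text{for general }y\in\fn(B).
\end{equation}

Now let $\fm$ be $\fn(B)$ or $\fn^\eps(B)$, and let $S$ be the tableau of a general element of $\fm$. In the first case, let $H$ be the stabilizer of the flag $(E_{\bullet,\ge j})_j$. In the second case, let $H$ be the isometry group of $E$. The orthogonal $\mathfrak h^\perp$ for the trace form is the nilradical of $\mathfrak h$, resp.\ the space of self-adjoint maps.

The group $H$ has finitely many orbits on $\GL(E)/P_E$. The union of their conormal bundles is
\[
Z=\{(F,y):\ y\in\mathfrak h^\perp,\ yF_i\subset F_{i-1}\text{ for all }i\},
\]
and the fiber of $Z$ over $F^B$ is $\fm$. All these conormal bundles have the same dimension. From the one over $H\cdot F^B$, remove the closures of the others and the locus where the tableau is not $S$. We obtain a dense open subset $\fm^\circ\subset\fm$ such that
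\begin{equation}\label{eq:open}
Z^\circ:=H\cdot(\{F^B\}\times\fm^\circ)\text{ is open in $Z$, and $\Tab=S$ on $Z^\circ$.}
\end{equation}
So if an irreducible family of points of $Z$ meets $Z^\circ$, its general member lies in $Z^\circ$. This use of equidimensionality goes back to Steinberg \cite{Steinberg}.

\begin{lemma}\label{L:dense}
The sets $P_E\cdot\fm$ and $\fu_S:=\{y\in\fu(E):\Tab(y)=S\}$ have the same closure.
\end{lemma}

\begin{proof}
Clearly $P_E\cdot\fm^\circ\subset\fu_S$. Conversely, fix $y\in\fm^\circ$, and let $\Gamma$ be the set of $g\in\GL(E)$ such that $gyg^{-1}\in\fu_S$. The map $g\mapsto g^{-1}F^B$ makes $\Gamma$ a principal $P_E$-bundle over the set of flags $F$ with $\Tab(y,F)=S$. By (S), $\Gamma$ is irreducible.

The points $(g^{-1}F^B,y)$, $g\in\Gamma$, lie in $Z$, and the one for $g=1$ lies in $Z^\circ$. By (\ref{eq:open}), for general $g\in\Gamma$ there is $h\in H$ with $g^{-1}F^B=hF^B$ and $h^{-1}yh\in\fm$. Then $gh\in P_E$, so $gyg^{-1}\in P_E\cdot\fm$. Since $g\mapsto gyg^{-1}$ maps $\Gamma$ onto $\fu_S$, the lemma follows.
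\end{proof}

\begin{lemma}\label{L:ext}
Let $B$ be $\eps$-symmetric. Let $I$ be obtained from its index set by removing the first index, the last index, or both. Let $w$ and $w'$ be the words of the removed first and last columns of $B_{I\times\bullet}$, a word being empty if the index is not removed. Let $S$ be the tableau of a general element of $\fn^\eps(B_{I\times I})$. Then
\[
\Tab(y_{I\times\bullet})=w*S*w'\quad\text{for general }y\in\fn^\eps(B).
\]
\end{lemma}

\begin{proof}
Write $E_{I,\bullet}=U\oplus N\oplus U'$, where $N=E_{I,I}$ and $U,U'$ come from the removed first and last columns. Let $\fe$ be the intersection of $\fu(E_{I,\bullet})$ with
\[
\Hom(U,N)\oplus\Hom(U,U')\oplus\Hom(N,U').
\]
Then $\fn(B_{I\times\bullet})=\fn(B_{I\times I})\oplus\fe$. The space $\fe$ is $P_N$-stable, and it depends on $N$ only through its grading by rows.

If $\xi\in\fe$, every block of the adjoint $\xi^*$ involves a row outside $I$. So for $z\in\fn^\eps(B_{I\times I})$, the element $y=z+\xi+\xi^*$ of $\fn^\eps(B)$ satisfies $y_{I\times\bullet}=z+\xi$. Hence $y_{I\times\bullet}$ ranges over all of $\fn^\eps(B_{I\times I})\oplus\fe$.

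Choose a matrix $C$ with row set $I$ and $\RS(C)=S$. It has the same row sums as $B_{I\times I}$, so we may identify $E(C)$ with $N$ as spaces graded by rows. By (\ref{eq:gen}) and Lemma \ref{L:dense}, the $P_N$-saturations of $\fn^\eps(B_{I\times I})\oplus\fe$ and of $\fn(C)\oplus\fe$ are both dense in the irreducible variety $\overline{\fu_S}\times\fe$. As $P_N$ preserves $\Tab$, general elements of the two spaces have the same tableau. Finally, $\fn(C)\oplus\fe=\fn(\widehat C)$, where $\widehat C$ is $C$ with the two removed columns put back. By (\ref{eq:gen}), this tableau is $\RS(\widehat C)=w*S*w'$.
\end{proof}

\subsection{General self-adjoint elements}
The following rank formula is the main step.

\begin{proposition}\label{P:diag}
Let $B$ be $\eps$-symmetric, let $t$ be its first or last index, and let $I$ be the set of the other indices. Let $y\in\fn^\eps(B)$ be general, and let $\nu$ and $\alpha$ be the shapes of $y_{I\times I}$ and $y_{I\times\bullet}$. Then
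\[
\rk y^m=\lfloor\alpha_{>m}+\alpha_{\ge m}-\nu_{\ge m}\rfloor_\eps\qquad\text{for all }m\ge1.
\]
\end{proposition}

\begin{proof}
Replacing $y$ by its transpose on $E^*$, and reversing the order of the indices, exchanges the two cases. So we assume that $t$ is the last index.

Put $N=E_{I,I}$, $X=E_{I,\{t\}}$ and $Y=E_{\{t\},I}$. The form is nondegenerate on $N$, and it puts $X$ and $Y$ in duality. The map $y$ vanishes on $X\oplus E_{tt}$, and its blocks are
\[
z:N\to N,\qquad g:N\to X,\qquad g^*:Y\to N,\qquad h:Y\to X,
\]
where $z$ and $h$ are self-adjoint. Write $y=y(g,h)$.

\smallskip\noindent\emph{Step 1: a deformation.}
Let $u$ belong to the centralizer of $z$ in $\GL(N)$, which is a connected group. We do not require $u$ to preserve the form. Extend $u$ by the identity on the other summands of $E$. Let $h':Y\to X$ be any self-adjoint map.

The map $y'=y(gu^{-1},h')$ is self-adjoint. Its image lies in $N\oplus X$, and its restriction to $N\oplus X$ is that of $uyu^{-1}$. Therefore $(uF^B,y')\in Z$. These points form an irreducible family passing through $(F^B,y)$, which we may assume to lie in $Z^\circ$. By (\ref{eq:open}), a general member $y'$ has the same shape as $y$. Thus $\rk y^m$ is the maximum of $\rk y'^m$ over the family. Note that $z$, $\nu$ and $\alpha$ are constant in the family.

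\smallskip\noindent\emph{Step 2: a formula for the ranks.}
The calculation in this step is valid for every member of the family. For $c\ge1$, put
\[
D=\ker z\cap\ker g,\qquad J_c=\ker z\cap\im z^{c-1},\qquad D_c=D\cap J_c .
\]
The $c$th power of $y|_{N\oplus X}$ has the same image as $(z+g)z^{c-1}$, and $z+g$ has kernel $D$ on $N$. Hence
\begin{equation}\label{eq:Dc}
\alpha_{>c}=\nu_{\ge c}-\dim D_c .
\end{equation}
We claim that
\begin{equation}\label{eq:delta}
\rk y^m=\alpha_{\ge m}-\dim D_m-\delta_m,
\end{equation}
where $\delta_m$ is the corank of an $\eps$-symmetric form that we now describe.

Let $m=1$, and put $Y_0=\{e\in Y:g^*e\in\im z\}$. This is the annihilator of $g(\ker z)$ in $Y$. For $e\in Y_0$, choose $n_e\in N$ with $zn_e=g^*e$. A vector $e\in Y$ is the component of an element of $\ker y\cap(N\oplus Y)$ if and only if $e\in Y_0$ and $he-gn_e\in g(\ker z)$. This means that $e$ lies in the radical of the $\eps$-symmetric form
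\begin{equation}\label{eq:psi}
(e,e')\longmapsto\langle he,e'\rangle-\langle n_e,zn_{e'}\rangle\qquad\text{on }Y_0.
\end{equation}
Let $\delta_1$ be the corank of this form. Since $\ker y\cap N=D_1$ and $\dim(N\oplus Y)=|\alpha|$, we get (\ref{eq:delta}).

Let $m\ge2$. We have $\im z+\im g^*=D^\perp$, the orthogonal being taken in $N$. Hence $\im y^m=(z+g)(z^{m-2}D^\perp)$, and
\[
\rk y^m=\dim z^{m-2}D^\perp-\dim(D\cap z^{m-2}D^\perp).
\]
The formula $\varphi(z^{m-2}n,n')=\langle n,n'\rangle$ defines a nondegenerate $\eps$-symmetric form $\varphi$ on $\im z^{m-2}$. For this form, $z^{m-2}D^\perp$ is the orthogonal of $D\cap\im z^{m-2}=D_{m-1}$. By (\ref{eq:Dc}), its dimension is $\alpha_{\ge m}$. Its intersection with $D$ is the radical of $\varphi$ on $D_{m-1}$.

As $z$ is self-adjoint for $\varphi$, the radical of $\varphi$ on $J_{m-1}$ is $J_m$. So $\varphi$ induces a nondegenerate form on $J_{m-1}/J_m$. We obtain (\ref{eq:delta}), where $\delta_m$ is the corank of this form on the subspace $D_{m-1}/D_m$.

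\smallskip\noindent\emph{Step 3: minimizing $\delta_m$.}
As $h'$ varies, (\ref{eq:psi}) runs over all $\eps$-symmetric forms on $Y_0$. Now let $m\ge2$. Changing $g$ to $gu^{-1}$ replaces $D$ by $uD$ and leaves $\varphi$ unchanged. The space $J_{m-1}/J_m$ is the multiplicity space of the Jordan blocks of $z$ of size $m-1$, so the centralizer of $z$ acts on it through its full general linear group. Hence $D_{m-1}/D_m$ can be moved to any subspace of the same dimension.

In both cases, the minimum of $\delta_m$ is $0$ if $\eps=1$, and it is $0$ or $1$ if $\eps=-1$. If $\eps=-1$, the form $\langle y^m\cdot,\cdot\rangle$ is alternating, so $\rk y^m$ is even. The proposition now follows from Step 1, (\ref{eq:Dc}) and (\ref{eq:delta}).
\end{proof}

\begin{proposition}\label{P:RSeps}
If $B$ is $\eps$-symmetric, then $\Tab(y)=\RS^\eps(B)$ for general $y\in\fn^\eps(B)$.
\end{proposition}

\begin{proof}
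We use induction on the number of indices, with the notation preceding (\ref{eq:diag}). By the induction hypothesis and Lemma \ref{L:ext}, the entries $<t$ of $\Tab(y)$ form the tableau $\RS^\eps(B')*w$, of shape $\alpha$. Let $\rho$ be the shape of $y$. The parts of $\nu$ are even if $\eps=-1$, so Proposition \ref{P:diag} reads
\[
\rho_{>m}=2\alpha_{>m}+\lfloor\alpha_m\rfloor_\eps-\nu_{\ge m}\qquad(m\ge1).
\]
Also $|\rho|=2|\alpha|-|\nu|+B_{tt}$. Taking successive differences gives (\ref{eq:diag}).
\end{proof}

\subsection{The maps $\Phi_\fk$ and $\Phi_\fs$ -- proof of Theorem \ref{T:main}}
Let $y$ be a general element of $\fn(A)$ in type AIII, and of $\fn^\eps(A)$ in the other types. Put $x=\pi y\iota$. By Lemma \ref{L:con}, we have $x_\fk\in\Phi_\fk(\OO_A)$ and $x_\fs\in\Phi_\fs(\OO_A)$. By Lemma \ref{L:rk}, it remains to find the shapes of $y_{R_1}$, $y_{R_2}$ and $y_{R^\pm}$.

\smallskip\noindent\emph{Type AIII.}
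For each rectangle $R$, the element $y_R$ is general in $\fn(A_R)$. By (G), its shape is $\sh A_R$. Since $\RS(A_{R_1})=T_1$ and $\RS({}^t(A_{R_2}))=T_2$, we obtain part (1) and (\ref{eq:even}).

Apply (\ref{eq:Fomin}) to $A_{R^-}$ and to the half-turn of $A_{R^+}$. The partitions $(\alpha,\beta)$ are then $(\lambda^\pm,\mu^\pm)$. Summing the second formula of (\ref{eq:Fomin}) over $c\ge m$ gives
\[
(\sh A_{R^\pm})_{>m}=\lambda^\pm_{>m}+\mu^\pm_{>m}+\min(\lambda^\pm_m,\mu^\pm_m)-\nu_{\ge m},
\]
which proves (\ref{eq:odd}).

\smallskip\noindent\emph{Types CI and DIII.}
By Proposition \ref{P:RSeps}, a general element of $\fn^\eps(A^\circ)$ has tableau $S_1$. Lemma \ref{L:ext}, with $I=[1,k]$, gives $\Tab(y_{R_1})=T_1$. Thus $y_{R_1}$ has shape $\lambda$, and so does its adjoint $y_{R_2}$. Since $\mu=\lambda$, this proves part (1) and (\ref{eq:even}).

The matrices $A_{R^\pm}$ are $\eps$-symmetric, and $y_{R^\pm}$ is general in $\fn^\eps(A_{R^\pm})$. Apply Proposition \ref{P:diag} to $A_{R^+}$ with $t=0$, and to $A_{R^-}$ with $t=k+1$. By Lemma \ref{L:ext}, the partition $\alpha$ is $\lambda^+$ in the first case and $\lambda^-$ in the second. Therefore
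\[
\rk\,(y_{R^\pm})^m=\big\lfloor2\lambda^\pm_{>m}+\lambda^\pm_m-\nu_{\ge m}\big\rfloor_\eps .
\]
Since $\mu^\pm=\lambda^\pm$, this is (\ref{eq:odd}).\qed

\end{document}
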